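\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\id}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sF}{\mathsf{F}}

\begin{document}

\title{Necessary and sufficient conditions for the nonequilibrium Third Law of thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For driven Markov jump processes, the excess heat and the heat capacity are known to vanish at absolute zero when the ground state is unique and the quasipotential stays bounded. Neither condition is necessary. We replace both by a condition on the mean heat $Q(x,y)$ released during the first passage from $x$ to $y$, weighted by the stationary probabilities $\rho(x)\rho(y)^2$. For arbitrary rates with local detailed balance, the excess heat vanishes if the weighted heat is $o(T)$. Otherwise it fails to vanish for almost every choice of kinetic prefactors. For rates of Arrhenius type, the heat capacity vanishes, stably under small shifts of the energy levels, if and only if for each pair of states $Q$ stays bounded or the weighted heat tends to zero. With a unique ground state we also obtain the sign and exponential rate of the divergence, and the critical gap at which it sets in.
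\end{abstract}

\section{Introduction}
In equilibrium, the Nernst postulate says that a reversible transformation exchanges less and less heat as the temperature $T$ goes to zero. Its validity is decided by a static property, the degeneracy of the ground state \cite{lieb}. A driven system dissipates all the time, and the postulate then concerns the excess over the steady dissipation \cite{oono}. The excess heat per change of temperature is the nonequilibrium heat capacity \cite{epl}. It may diverge at absolute zero even in a finite system, and finding the exact conditions for this was listed as an open problem in \cite{pesek}.

Sufficient conditions for its vanishing were found by Khodabandehlou, Maes and Neto\v{c}n\'y \cite{nernst} and, with I.~Maes, in \cite{SM}. In the form given in \cite{source}, they are a unique ground state and a bounded quasipotential. Boundedness has been derived from a no-delay condition on spanning subgraphs \cite{SM} and from bounds on mean first-passage times \cite{source,pois}. Beyen, Khodabandehlou and Maes \cite{berry} extended the sufficient first-passage conditions to other excess quantities. Yet a solvable model in \cite{nernst} has a vanishing heat capacity at parameters where the quasipotential diverges. To our knowledge, no general converse has been proved.

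Our main result is a criterion that is both sufficient and necessary. It uses the heat released during a first passage instead of its duration, and it allows degenerate ground states and exponentially large quasipotentials. Necessity holds for almost all kinetic prefactors in the case of the excess heat, and up to arbitrarily small shifts of the energy levels in the case of the heat capacity. Examples show that these qualifications cannot be dropped.

\section{Setup}
The states $x,y,z,\dots$ are the $n\geq2$ vertices of a finite, simple, connected graph. The process $X_t$ jumps along the edges with rates $k(x,y)>0$, which depend smoothly on $\beta=1/T$. Its generator is $Lh(x)=\sum_y k(x,y)[h(y)-h(x)]$. We assume local detailed balance,
\begin{equation}\label{ldb}
k(x,y)=k(y,x)\,e^{\beta q(x,y)},
\end{equation}
where $q(x,y)=-q(y,x)$ is the heat given to the bath. Averages in the stationary distribution $\rho$ are written $\langle\cdot\rangle$. The expected power in state $x$ is $\cP(x)=\sum_y k(x,y)q(x,y)$, and $\langle\cP\rangle\geq0$.

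Let $t_y$ be the first time the process is in $y$. The mean first-passage time and the \emph{mean first-passage heat} are
\begin{equation}
\tau(x,y)=\mathbb{E}_x[t_y],\qquad Q(x,y)=\mathbb{E}_x\Big[\int_0^{t_y}\cP(X_t)\,\id t\Big].
\end{equation}
Both are zero for $x=y$.

We use two ways of changing the rates. Each preserves \eqref{ldb} and the heat around every loop.
\begin{itemize}
\item A \emph{level shift} $\epsilon$ raises the energy of each state $x$ by $\epsilon(x)$. It replaces $k(x,y)$ by $e^{\beta\epsilon(x)}k(x,y)$ and $q(x,y)$ by $q(x,y)+\epsilon(x)-\epsilon(y)$.
\item A choice of \emph{couplings} $a$ multiplies both rates of each edge $e$ by a constant $a_e>0$. It leaves $q$ unchanged.
\end{itemize}

The weight $w(\cdot)$ of a directed subgraph is the product of the rates on its edges. Spanning trees $\sT$ are always rooted, with all edges directed toward the root. Let $w(x)$ be the total weight of those rooted at $x$, and put $W=\sum_xw(x)$. Kirchhoff's formula is $\rho(x)=w(x)/W$. We write $q_\sT(x,y)$ for the sum of $q$ along the path from $x$ to $y$ in $\sT$, ignoring the orientation of $\sT$.

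Following \cite{SM}, a \emph{tree-loop-tree} $\sH$ is a spanning subgraph in which one vertex, the root, has no outgoing edge, every other vertex has exactly one, and there is exactly one directed loop. Let $S_\sH$ be the connected component containing the loop, and let $A_\sH$ be the sum of $q$ around the loop. The root lies outside $S_\sH$. We denote by $\cH$ the set of tree-loop-trees with $A_\sH>0$. Their loops have length at least three.

\section{Excess heat and heat capacity}
The quasipotential $V$ solves $LV=\langle\cP\rangle-\cP$ with $\langle V\rangle=0$. The excess heat absorbed in a quasistatic change and the heat capacity are \cite{SM,source}
\begin{equation}\label{exc}
\delta Q^{\rm exc}=\sum_xV(x)\,\id\rho(x),\qquad C=-\beta^2\sum_xV(x)\,\partial_\beta\rho(x).
\end{equation}

A \emph{control} is a parameter $\alpha$ in the rates such that $\partial_\alpha\log k(x,y)=O(\beta)$ on every edge, at the value of $\alpha$ under consideration. Energies, barriers and driving forces are of this kind. We say that \emph{the excess heat vanishes} if $\delta Q^{\rm exc}/\id\alpha\to0$ as $\beta\uparrow\infty$ for every control.

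The first step combines two known facts of response theory, the tree bound on sensitivities \cite{owen2} and the equilibrium-like response to level shifts \cite{owen1}.

\begin{lemma}\label{l1}
For any parameter $\alpha$, including $\alpha=\beta$,
\begin{equation}\label{resp}
|\delta Q^{\rm exc}/\id\alpha|\leq(n-1)\,\langle|V|\rangle\max_{x,y}|\partial_\alpha\log k(x,y)|,
\end{equation}
where the maximum runs over edges. The excess heat vanishes if and only if $\beta\langle|V|\rangle\to0$.
\end{lemma}
\begin{proof}
Kirchhoff's formula and $\langle V\rangle=0$ give $\delta Q^{\rm exc}/\id\alpha=\langle V\,\partial_\alpha\log w\rangle$. Here $\partial_\alpha\log w(x)$ is an average, over trees, of sums of $n-1$ terms $\partial_\alpha\log k$. This proves \eqref{resp} and the sufficiency. After a level shift, the stationary distribution is proportional to $\rho\,e^{-\beta\epsilon}$. The control $\epsilon(z)$ therefore gives $\delta Q^{\rm exc}/\id\epsilon(z)=-\beta\rho(z)V(z)$. Summing the absolute values over $z$ proves the necessity.
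\end{proof}

The two conditions of \cite{source} make $\langle|V|\rangle$ exponentially small, so they are a special case. The remaining task is to find what determines the size of $\langle|V|\rangle$, and to treat the temperature direction on its own.

\section{Criterion for the nonequilibrium Third Law}
The central quantity is the weighted first-passage heat
\begin{equation}\label{D}
\cD=\max_{x\neq y}\ \rho(x)\,\rho(y)^2\,|Q(x,y)|.
\end{equation}
The first theorem assumes nothing about the low-temperature form of the rates.

\begin{theorem}\label{t1}
(a) At every temperature, $\langle|V|\rangle\leq6n^3\,\cD$. In particular, the excess heat vanishes if $\beta\cD\to0$.

(b) If $\beta\cD\not\to0$, there is a nonzero polynomial $\Pi$ such that the excess heat fails to vanish for all couplings $a$ with $\Pi(a)\neq0$.
\end{theorem}

Part (b) can be applied starting from any couplings. Hence there are only two possibilities. Either $\beta\cD\to0$ for all couplings and the excess heat always vanishes, or it vanishes only for a set of couplings of Lebesgue measure zero. In equilibrium $Q(x,y)=E(x)-E(y)$, so $\cD$ is exponentially small however degenerate the ground state is.

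For the heat capacity we consider rates of Arrhenius type. This means that $q$ does not depend on $\beta$ and that, on every edge,
\begin{equation}\label{arr}
\partial_\beta\log k(x,y)=\phi(x,y)+O(e^{-\delta\beta})
\end{equation}
for some constants $\phi(x,y)$ and $\delta>0$. Arrhenius, Metropolis and heat-bath rates all qualify. We write $f\asymp g$ when $f$ lies between two positive multiples of $g$ for large $\beta$. Then $k(x,y)\asymp e^{\beta\phi(x,y)}$.

Let $\phi(\sT)$ and $\phi(\sH)$ be the sums of $\phi$ over the edges, and let $\phi(x)$ be the maximum of $\phi(\sT)$ over trees rooted at $x$. Put
\begin{align}
U(x)&=\max_z\phi(z)-\phi(x),\\
\chi(x,y)&=\max\{\phi(\sH):\ \sH\in\cH\text{ has root }y,\ x\in S_\sH\}-\phi(y),
\end{align}
with $\max\emptyset=-\infty$. Kirchhoff's formula gives $\rho(x)\asymp e^{-\beta U(x)}$. The states with $U(x)=0$ are the ground states, also called dominant states \cite{SM}. We show in Section~\ref{graph} that
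\begin{equation}\label{Qasy}
Q(x,y)=O(1)+Q^\circ(x,y),\qquad 0\leq Q^\circ(x,y)\asymp e^{\beta\chi(x,y)}.
\end{equation}
The term $Q^\circ$ is the heat produced in loops along the way. Our condition is the following.

\medskip\noindent
\textbf{Condition (N).} \emph{For every pair $x\neq y$, either $Q(x,y)$ stays bounded or $\rho(x)\rho(y)^2Q(x,y)\to0$ as $\beta\uparrow\infty$.}

\medskip\noindent
By \eqref{Qasy}, this is equivalent to
\begin{equation}\label{N}
\chi(x,y)\leq0\quad\text{or}\quad\chi(x,y)<U(x)+2U(y)\qquad\text{for all }x\neq y.
\end{equation}

\begin{theorem}\label{t2}
Let the rates be of Arrhenius type, with any number of ground states.

(a) If (N) holds, then $C\to0$ exponentially fast, and this remains true after every sufficiently small level shift.

(b) If (N) fails, there are arbitrarily small level shifts after which $|C|\to\infty$ exponentially fast.
\end{theorem}

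For comparison, the no-delay condition of \cite{SM} requires $\phi(\sH)\leq\max_z\phi(z)$ for every tree-loop-tree. It gives $\chi(x,y)\leq U(y)$, which implies \eqref{N}. Bounded first-passage times and bounded power make $Q$ bounded, so they also imply (N).

When there is a unique ground state $x^*$, we can say more. Define
\begin{equation}
\kappa_+=\max_{x\neq x^*}\,[\chi(x,x^*)-U(x)],\qquad
\kappa_-=\max_{x\neq x^*}\,[\chi(x^*,x)-2U(x)],\qquad
\Delta=\min_{x\neq x^*}U(x).
\end{equation}

\begin{theorem}\label{t3}
Let the rates be of Arrhenius type with a unique ground state. Then $C=O(\beta^2e^{\beta\max\{\kappa_+,\kappa_-,-\Delta\}})$. Moreover,
\begin{align}
C&\asymp\beta^2e^{\beta\kappa_+}&&\text{if }\kappa_+>\max\{\kappa_-,-\Delta\},\label{plus}\\
-C&\asymp\beta^2e^{\beta\kappa_-}&&\text{if }\kappa_->\max\{\kappa_+,-\Delta\}.\label{minus}
\end{align}
Suppose the level of $x^*$ is lowered by $s>-\Delta$. With the possible exception of the single value $s=\kappa_--\kappa_+$, the heat capacity then tends to zero if $s>\max\{\kappa_+,\kappa_-/2\}$ and diverges otherwise.
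\end{theorem}

The two signs correspond to two mechanisms. A positive divergence comes from excitations that dissipate heavily before they decay. A negative one comes from long-lived excitations during which the system misses the steady dissipation.

\section{Bound for the quasipotential in terms of the mean first-passage heat}
Fix a reference state $o$, and let $R(x)=Q(x,o)+Q(o,x)$ be the mean heat of a round trip between $x$ and $o$. Identity \eqref{VQ} below is from \cite{pois}. The proof also uses the classical occupation identity for round trips \cite{aldous}, which we rederive.

\begin{lemma}\label{l2}
For all states $x,y$ we have $R(x)\geq0$ and
\begin{gather}
V(x)-V(y)=Q(x,y)-\langle\cP\rangle\,\tau(x,y),\label{VQ}\\
Q(x,y)\leq Q(x,o)+Q(o,y),\label{tri}\\
\rho(x)R(x)\leq\langle\cP\rangle\,\tau(x,o)\leq\sum_z\rho(z)\min\{R(x),R(z)\}.\label{key}
\end{gather}
\end{lemma}
\begin{proof}
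For any function $h$, let $V_h$ solve $LV_h=\langle h\rangle-h$. Dynkin's formula at time $t_y$ gives
\begin{equation}\label{dynkin}
V_h(x)-V_h(y)=\mathbb{E}_x\Big[\int_0^{t_y}h(X_t)\,\id t\Big]-\langle h\rangle\,\tau(x,y).
\end{equation}
The case $h=\cP$ is \eqref{VQ}. Together with $\langle\cP\rangle\geq0$ and $\tau(x,y)\leq\tau(x,o)+\tau(o,y)$, it gives \eqref{tri}.

Put $\theta(x)=\tau(x,o)+\tau(o,x)$, and add \eqref{dynkin} for the pairs $(x,o)$ and $(o,x)$. The mean integral of $h$ over the round trip is then $\langle h\rangle\theta(x)$. Taking $h=\cP$ gives $R(x)=\langle\cP\rangle\theta(x)\geq0$. Taking for $h$ the indicator of $z$ shows that the round trip spends a mean time $\rho(z)\theta(x)$ in $z$.

Let $G(x,z)$ be the mean time spent in $z$ before $t_o$, starting from $x$. This counts only one leg of the round trip, so $G(x,z)\leq\rho(z)\theta(x)$. Equality holds for $z=x$, because the leg from $o$ to $x$ spends no time in $x$. By the strong Markov property, also $G(x,z)\leq G(z,z)=\rho(z)\theta(z)$. Since $\tau(x,o)=\sum_zG(x,z)$, multiplying by $\langle\cP\rangle$ gives \eqref{key}.
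\end{proof}

Put $Y=\sum_x\rho(x)^2R(x)$. Average \eqref{key} over $x$, use $\min\{R(x),R(z)\}\leq\sqrt{R(x)R(z)}$, and apply the Cauchy--Schwarz inequality:
\begin{equation}\label{Y}
Y\leq\langle\cP\rangle\sum_x\rho(x)\tau(x,o)\leq\Big(\sum_x\rho(x)\sqrt{R(x)}\Big)^2\leq nY.
\end{equation}
Because $\langle V\rangle=0$, we have $\langle|V|\rangle\leq2\langle|V-V(o)|\rangle$. With \eqref{VQ}, this gives
\begin{equation}\label{bound}
\langle|V|\rangle\leq2\sum_x\rho(x)|Q(x,o)|+2\Big(\sum_x\rho(x)\sqrt{R(x)}\Big)^2 .
\end{equation}
This bound holds at every temperature. It contains no passage times, and its constants do not depend on $n$.

\begin{proof}[Proof of Theorem \ref{t1}(a)]
Choose for $o$ a most probable state, so that $\rho(o)\geq1/n$. Then $\rho(x)|Q(x,o)|\leq n^2\cD$, and
\[
\rho(x)^2R(x)\leq\rho(x)\rho(o)|Q(x,o)|+\rho(x)^2|Q(o,x)|\leq2n\cD .
\]
Hence $Y\leq2n^2\cD$. By \eqref{bound} and \eqref{Y}, $\langle|V|\rangle\leq2n^3\cD+4n^3\cD$. The last claim follows from Lemma~\ref{l1}.
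\end{proof}

\section{Graphical representation and the converse}\label{graph}
For the converse we compare the graphical expansions of $V$ and $Q$. The first formula below was obtained for neighbouring states in \cite{SM}. For $\sH\in\cH$, put
\[
m(\sH)=A_\sH\,(1-e^{-\beta A_\sH})\,w(\sH)>0 .
\]

\begin{lemma}\label{l3}
For $x\neq y$,
\begin{align}
W\,[V(x)-V(y)]&=\sum_{\sT}q_\sT(x,y)\,w(\sT)+\sum_{\sH\in\cH}\big[1_{S_\sH}(x)-1_{S_\sH}(y)\big]\,m(\sH),\label{gV}\\
w(y)\,Q(x,y)&=\sum_{\sT\text{ with root }y}q_\sT(x,y)\,w(\sT)+\sum_{\sH\in\cH\text{ with root }y}1_{S_\sH}(x)\,m(\sH).\label{gQ}
\end{align}
Thus \eqref{gQ} consists of exactly those terms of \eqref{gV} that have root $y$.
\end{lemma}
\begin{proof}
Let $\sF$ range over spanning forests made of two rooted trees, and let $r_\sF(x)$ be the root of the tree containing $x$. We use two forms of the matrix-forest theorem:
\begin{align}
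W\,V(x)&=\sum_\sF w(\sF)\,\big[\cP(r_\sF(x))-\langle\cP\rangle\big],\label{F1}\\
w(y)\,Q(x,y)&=\sum_{\sF:\ y\text{ is a root},\ r_\sF(x)\neq y}w(\sF)\,\cP(r_\sF(x)).\label{F2}
\end{align}
The first is the graphical solution of the Poisson equation in \cite[Section IV]{pois}. The second is the tree formula for the Green function killed at $y$ \cite[Theorem 1.2]{pitman}, summed against $\cP$. That formula is stated in discrete time and carries over by rescaling the generator.

Put $z=r_\sF(x)$ and expand $\cP(z)=\sum_{z'}k(z,z')q(z,z')$. Each term adds a marked edge $(z,z')$ to $\sF$. There are two cases.
\begin{itemize}
\item If $z'$ is in the other tree, we obtain a spanning tree $\sT$ with a marked edge on the path from $x$ to its root $r$.
\item If $z'$ is in the same tree, we obtain a tree-loop-tree $\sH$ with $x\in S_\sH$ and a marked edge on its loop.
\end{itemize}
In both cases the root is the other root of $\sF$, and deleting the marked edge inverts the construction. Summing over the position of the mark gives $q_\sT(x,r)w(\sT)$ in the first case and $A_\sH w(\sH)$ in the second.

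Loops with $A_\sH=0$ contribute nothing. By \eqref{ldb}, reversing a loop changes the sign of $A_\sH$ and multiplies the weight by $e^{-\beta A_\sH}$. The two orientations therefore contribute $m(\sH)$ together. Applied to \eqref{F2}, this proves \eqref{gQ}. For \eqref{gV}, subtract \eqref{F1} at $y$ from \eqref{F1} at $x$. The terms with $\langle\cP\rangle$ cancel, and $q_\sT(x,r)-q_\sT(y,r)=q_\sT(x,y)$.
\end{proof}

Divide \eqref{gQ} by $w(y)$. The tree sum is then at most $(n-1)\max|q|$ in absolute value. Calling the loop sum $Q^\circ(x,y)$, we obtain \eqref{Qasy} for rates of Arrhenius type.

\begin{proof}[Proof of Theorem \ref{t1}(b)]
There are $\eta>0$, a pair $x\neq y$ and a sequence $\beta_j\to\infty$ along which
\[
\beta\rho(x)\rho(y)^2|Q(x,y)|\geq\eta .
\]
Mark by a superscript $a$ the quantities for couplings $a$. The couplings multiply each term of \eqref{gV} by the product of $a_e$ over its edges. Hence
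\[
\Pi_\beta(a):=W^a\,[V^a(x)-V^a(y)]=\sum_Bc_B(\beta)\prod_{e\in B}a_e ,
\]
where $B$ ranges over sets of $n-1$ undirected edges.

All terms contributing to one coefficient $c_B$ have the same sign. Indeed, if $B$ is a tree, only tree terms contribute, and $q_\sT(x,y)$ is determined by $B$. If $B$ contains a cycle, only loop terms contribute, and $S_\sH$ is the component of $B$ containing that cycle. So $\|\Pi_\beta\|:=\sum_B|c_B(\beta)|$ is the sum of the absolute values of all terms in \eqref{gV}. By Lemma~\ref{l3},
\[
\|\Pi_\beta\|\geq W\rho(y)|Q(x,y)| .
\]

By compactness, we may pass to a subsequence along which $\Pi_{\beta_j}/\|\Pi_{\beta_j}\|$ converges coefficientwise to a polynomial $\Pi$ with $\|\Pi\|=1$. Fix $a$ with $\Pi(a)\neq0$. Each ratio $w^a(z)/w(z)$ lies between $(\min_ea_e)^{n-1}$ and $(\max_ea_e)^{n-1}$. Hence there is $c>0$ such that, for $\beta=\beta_j$ and $j$ large,
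\[
\beta\langle|V^a|\rangle^a\ \geq\ \beta\rho^a(x)\rho^a(y)\,\frac{|\Pi_\beta(a)|}{W^a}\ \geq\ c\,\beta\rho(x)\rho(y)\,\frac{\|\Pi_\beta\|}{W}\ \geq\ c\,\eta .
\]
The first inequality uses $\rho(x)\rho(y)|V(x)-V(y)|\leq\langle|V|\rangle$. By Lemma~\ref{l1}, the excess heat does not vanish for these couplings.
\end{proof}

\section{Heat capacity at low temperatures}
In this section the rates are of Arrhenius type. The derivative $\partial_\beta\log w(x)$ is a weighted average of $\partial_\beta\log w(\sT)$ over trees rooted at $x$, and trees with $\phi(\sT)<\phi(x)$ have exponentially small relative weight. By \eqref{arr}, it equals $\phi(x)$ up to an exponentially small error. The same argument applies to $W$. Therefore
\begin{equation}\label{g}
g(x):=-\partial_\beta\log\rho(x)=U(x)+O(e^{-\delta'\beta})
\end{equation}
for some $\delta'>0$. Since $\langle g\rangle=0$, equations \eqref{exc} and \eqref{VQ} give, for any reference state $o$,
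\begin{equation}\label{Cmain}
\frac{C}{\beta^2}=\sum_{x\neq o}\rho(x)\,g(x)\,\big[Q(x,o)-\langle\cP\rangle\,\tau(x,o)\big].
\end{equation}

A level shift $\epsilon$ preserves \eqref{arr} and the set $\cH$. It adds $\sum_z\epsilon(z)-\epsilon(y)$ to $\phi(\sT)$ and to $\phi(\sH)$ whenever the root is $y$. Consequently,
\begin{equation}\label{shift}
\chi\ \text{is unchanged},\qquad U\ \text{becomes}\ U+\epsilon-\min_z\,[U(z)+\epsilon(z)].
\end{equation}

\begin{proof}[Proof of Theorem \ref{t3}]
Take $o=x^*$. For $x\neq x^*$ we have $g(x)\to U(x)>0$. By \eqref{Qasy} and \eqref{Cmain},
\[
C/\beta^2=X_+-X_-+O(e^{-\beta\Delta}),
\]
where
\[
X_+=\sum_{x\neq x^*}\rho(x)g(x)Q^\circ(x,x^*),\qquad
X_-=\langle\cP\rangle\sum_{x\neq x^*}\rho(x)g(x)\tau(x,x^*).
\]
All terms are nonnegative for large $\beta$. Hence $X_+\asymp e^{\beta\kappa_+}$ and, by \eqref{Y}, $X_-\asymp Y$. Inserting \eqref{Qasy} into $Y$ gives
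\[
Y=\sum_{x\neq x^*}\rho(x)^2Q^\circ(x^*,x)+O\big(e^{\beta(\kappa_+-\Delta)}+e^{-2\beta\Delta}\big),
\]
and the sum on the right is $\asymp e^{\beta\kappa_-}$. Comparing exponents gives the upper bound on $C$, as well as \eqref{plus} and \eqref{minus}.

By \eqref{shift}, lowering $x^*$ by $s$ turns $(\kappa_+,\kappa_-,\Delta)$ into $(\kappa_+-s,\ \kappa_--2s,\ \Delta+s)$. If $s>\max\{\kappa_+,\kappa_-/2\}$, all three exponents in the upper bound are negative, so $C\to0$. Otherwise the larger of $\kappa_+-s$ and $\kappa_--2s$ is nonnegative. Unless they are equal, \eqref{plus} or \eqref{minus} gives $|C|\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(a) Let $o$ be a ground state. By \eqref{Cmain} and \eqref{key},
\begin{equation}\label{Cb}
\frac{|C|}{\beta^2}\leq\sum_x\rho(x)|g(x)|\,|Q(x,o)|+\sum_{x,z}\rho(x)|g(x)|\,\rho(z)\min\{R(x),R(z)\}.
\end{equation}
We collect three facts from \eqref{g}, \eqref{N} and \eqref{Qasy}.
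\begin{itemize}
\item The function $g$ is bounded, and $\rho(x)g(x)$ is exponentially small for every $x$.
\item If $x$ is a ground state, then $Q(x,o)$ and $R(x)$ are bounded.
\item If $x$ is not a ground state, then $\chi(x,o)<U(x)$ and $\chi(o,x)<2U(x)$. So $\rho(x)Q(x,o)$ and $\rho(x)^2R(x)$ are exponentially small.
\end{itemize}
The first sum in \eqref{Cb} is therefore exponentially small. So is each term of the second sum in which $x$ or $z$ is a ground state, because the minimum is then bounded. Each remaining term is at most $|g(x)|\,[\rho(x)^2R(x)\,\rho(z)^2R(z)]^{1/2}$, which is also exponentially small. Thus $C\to0$ exponentially fast. By \eqref{shift}, condition \eqref{N} persists under all sufficiently small level shifts.

(b) Some pair has $\chi(x,y)>0$ and $\chi(x,y)\geq U(x)+2U(y)$. If equality holds, one of $x,y$ is not a ground state. Lowering that state slightly makes the inequality strict, so we may assume it is strict.

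Next choose a ground state $x^*$ and lower it by a small $s>0$. It becomes the unique ground state, and the strict inequality persists. Hence $\rho(x)\rho(y)^2Q(x,y)\to+\infty$. By \eqref{tri},
\[
\rho(x)\rho(y)^2Q(x,y)\leq\rho(x)|Q(x,x^*)|+\rho(y)^2|Q(x^*,y)| .
\]
The right-hand side would be bounded if both $\kappa_\pm\leq0$. So $\max\{\kappa_+,\kappa_-\}>0$ for all small $s>0$. As functions of $s$, the exponents $\kappa_+$ and $\kappa_-$ have slopes $-1$ and $-2$ when finite, so they agree for at most one $s$. For every other small $s$, Theorem~\ref{t3} gives exponential divergence.
\end{proof}

\section{Examples}
\emph{A driven triangle with a source.} This is a variant of the model in \cite[Section V A]{nernst}. The states $i=1,2,3$ form a triangle, and each is connected to a state $0$. With $b,\zeta>0$, the rates are
\[
k(i,i+1)=1,\qquad k(i+1,i)=e^{-\beta\zeta},\qquad k(i,0)=e^{-\beta b},\qquad k(0,i)=e^{\beta(\mu-b)}.
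\]
The mean number of jumps needed to reach a given $i$ is bounded, so all $Q(\cdot,i)$ are bounded. With $p=\zeta(1-e^{-\beta\zeta})$, we have $\tau(i,0)=e^{\beta b}$ and $Q(i,0)=pe^{\beta b}-\mu$. Also $U(i)=\max\{-\mu,0\}$ and $U(0)=\max\{\mu,0\}$. Condition (N) therefore reads
\[
\mu<-b\quad\text{or}\quad\mu>b/2 .
\]
These are the two thresholds found in \cite{nernst} by solving the model.

As a check, $\rho(0)=(1+3e^{\beta\mu})^{-1}$ and $\langle\cP\rangle=p\,[1-\rho(0)]$. Then \eqref{VQ} and \eqref{exc} give
\[
V(i)-V(0)=p\,\rho(0)e^{\beta b}-\mu,\qquad
C=\beta^2\mu\,\rho(0)[1-\rho(0)]\,\big[\mu-p\,\rho(0)e^{\beta b}\big].
\]
The quasipotential is bounded only for $\mu\geq b$. The ranges $\mu<-b$ and $b/2<\mu<b$ are thus covered by Theorem~\ref{t2} but by no theorem that assumes a bounded quasipotential. At $\mu=0$, condition (N) fails although $C\equiv0$, while every small $\mu\neq0$ gives divergence. The level shift in Theorem~\ref{t2}(b) is therefore needed.

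\medskip
\emph{Two independent systems.} Take a triangle with $k(1,2)=e^{-\beta}$, $k(2,3)=k(3,1)=1$ and all three reverse rates equal to $e^{-2\beta}$. Its only ground state is $1$, and $\langle\cP\rangle\asymp e^{-\beta}$. Its set $\cH$ is empty, so its quasipotential is bounded by \eqref{gV}. Add an independent two-level system with downward rate $e^{-\beta b}$ and upward rate $e^{-\beta(b+1)}$, where $b>2$.

The quasipotentials of the two parts add. The joint system has a unique ground state and a bounded quasipotential, so its excess heat and heat capacity vanish. Now let $x$ be the state $1$ with the upper level occupied. Then $\rho(x)\asymp e^{-\beta}$, and \eqref{VQ} gives $Q(x,x^*)\geq\langle\cP\rangle e^{\beta b}-O(1)$. Hence $\cD\to\infty$ and $\kappa_+\geq b-2>0$.

The given couplings thus lie in the exceptional set of Theorem~\ref{t1}(b). Since $C\to0$, Theorem~\ref{t3} forces $\kappa_+=\kappa_-$. Both exceptions therefore occur. The example also shows that a bounded quasipotential can be an accident of fine tuning: for almost every change of the couplings, however small, the excess heat no longer vanishes.

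\section{Conclusions}
The low-temperature calorimetry of a finite driven jump process is governed by the heat released during first passages, weighted by $\rho(x)\rho(y)^2$. A trap is harmless if it is rare enough compared with the dissipation that accompanies it, however long it holds the system. The criterion does not decide the fine-tuned cases, where the excess heat is still characterized by Lemma~\ref{l1}. We have kept the number of states fixed and taken the quasistatic limit before the zero-temperature limit. \emph{The excess heat vanishes at absolute zero for all couplings if and only if the weighted first-passage heat is $o(T)$ for all couplings. For rates of Arrhenius type, the heat capacity vanishes stably under level shifts if and only if Condition (N) holds.}

\end{document}
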